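\documentclass[12pt]{amsart}
\usepackage{amssymb,tikz}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Infinitely presented automorphism groups]{A surface whose automorphism group is finitely generated but not finitely presented}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a smooth projective surface over $\Q$ whose automorphism group is discrete and finitely generated, but has no finite presentation. It is obtained by blowing up two infinitely near points on a K3 surface of Picard number~$8$. The automorphism group of the K3 surface is commensurable with a Coxeter group of positive Euler characteristic, and the blow-up replaces it by the kernel of an action on a line. The proofs need no machine computation.
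\end{abstract}

\maketitle

\section{Introduction}

\noindent
If the automorphism group of a smooth projective surface is finitely generated, must it be finitely presented? We show that the answer is no. Throughout, $\Aut$ and $\Pic$ refer to the complex surface, even when it is defined over~$\Q$.

\begin{theorem}[Failure of finite presentation]
\label{thm-main}
There is a smooth projective surface $X$ over $\Q$, of Picard number $10$ and birational to a K3 surface, such that $\Aut X$ is discrete and finitely generated but not finitely presented.
\end{theorem}

The standard source of such groups, going back to Stallings \cite{Stallings}, is the kernel of a map from a product of free groups to~$\Z$. This is of no use on a surface. When $\Aut X$ is discrete, it acts properly on the hyperbolic space attached to the N\'eron--Severi lattice, so it contains no product of two nonabelian free groups. Our substitute is the Coxeter group $W$ with diagram
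\begin{equation}
\label{eq-diagram}
\begin{tikzpicture}[baseline=0pt,thick,scale=1.1]
\draw (1,0)--(7,0);
\foreach \i in {1,...,7}{\draw[fill=white] (\i,0) circle (.09);
\node[below] at (\i,-.1) {$s_{\i}$};}
\node[above] at (6.5,0) {$6$};
\end{tikzpicture}
\end{equation}
Theorem~\ref{thm-main} follows from the next result, because finite generation and finite presentation are invariant under commensurability.

\begin{theorem}[The construction]
\label{thm-construction}
There is a K3 surface $Y$ over $\Q$, of Picard number $8$ and containing a curve $C\cong\PP^1_\Q$, with the following properties.
\begin{enumerate}
\item\label{item-Gamma}
$\Aut Y$ has a finite index subgroup $\Gamma$ which fixes $C$ pointwise and is isomorphic to a subgroup of index $8!$ in $W$.
\end{enumerate}
For $q\in C(\Q)$, let $K$ be the kernel of the action of $\Gamma$ on $\PP(T_qY)$. Then for all but finitely many $q$:
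\begin{enumerate}
\setcounter{enumi}{1}
\item\label{item-fg}
$K$ is finitely generated.
\item\label{item-not-fp}
$K$ has a finite index subgroup $K_0$ with $\dim H_2(K_0,\Q)=\infty$. In particular, $K$ is not finitely presented.
\item\label{item-blowup}
Let $v\in\PP(T_qY)$ be a rational point other than $T_qC$, and let $X$ be obtained from $Y$ by blowing up $q$ and then $v$. Then $\Aut X$ is discrete and contains $K$ with finite index.
\end{enumerate}
\end{theorem}

\begin{remarks}
(a) Curves have finitely presented component groups of automorphisms, so the dimension in theorem~\ref{thm-main} is the least possible. Examples in all higher dimensions follow by taking the product of $X$ with a variety whose canonical class is ample.

(b) Geometrically finite Kleinian groups are finitely presented. So $\Aut X$ acts on its hyperbolic space as a finitely generated but geometrically infinite group. By contrast, the automorphism group of a K3 surface is always geometrically finite; see \cite{Kikuta}.

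(c) Part \eqref{item-blowup} uses the uniqueness of the minimal model. We do not know whether theorem~\ref{thm-main} holds for some rational surface.
\end{remarks}

Sterk \cite{Sterk} proved that projective K3 surfaces have finitely generated automorphism groups. Lesieutre \cite{Lesieutre} found the first projective variety whose automorphism group is discrete and not finitely generated. Dinh and Oguiso \cite{DO} found a surface with this property, and Dinh, Oguiso, Yu and Zhou \cite{DOYZ} recently found a rational one. We know of no earlier surface for which finite generation holds and finite presentation fails.

The device of blowing up a K3 surface in order to pass to the stabilizer of a tangent direction is from \cite{DO}. Our description of $\Gamma$, as the normal closure in a Coxeter group of the deck transformation of a double cover, has the same form as the description of the automorphisms of an unnodal Enriques surface by Bertini involutions \cite{CD,Allcock}. The proof of \eqref{item-fg} is a level set argument in the manner of Bestvina--Brady \cite{BB}. Jankiewicz and Wise \cite{JW} combined such arguments with Euler characteristics to show that certain Coxeter groups are incoherent, and finitely generated Kleinian groups without finite presentations were first found by Kapovich and Potyagailo \cite{KP}. The additional difficulty here is that we cannot choose the height function, since the surface dictates it. Lemma~\ref{lem-detour} shows that the one we are given has the property we need.

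For standard facts about K3 surfaces we refer to \cite{Huybrechts}.

\section{The K3 surface}
\label{sec-K3}

\noindent
Let $a,b$ be linear forms in $x,z,w$, and let $c$ be a quadratic form in $x,y,z,w$. These involve $16$ coefficients. Consider the quartic in $\PP^3$ defined by
\begin{align*}
F&=(z^2+xa)(w^2+xb)-2y^2zw+y^4+xyc\\
 &=(zw-y^2)^2+xG,\qquad\text{where } G=aw^2+bz^2+xab+yc.
\end{align*}
The plane $x=0$ cuts it in twice the conic $C_0=\{x=zw-y^2=0\}$, which we parametrize by $(y,z,w)=(t,t^2,1)$. The restriction of $G$ to $C_0$ is a polynomial $\varphi(t)$ of degree at most~$6$. It depends linearly on $(a,b,c)$, and every such polynomial occurs. The plane $y=0$ cuts the quartic in the conics $z^2+xa=0$ and $w^2+xb=0$, which meet $C_0$ at $t=0$ and $t=\infty$ respectively.

\begin{lemma}
\label{lem-nodes}
For general $a,b,c$, the two conics in $y=0$ are smooth, $\varphi$ has six distinct nonzero roots, and the singularities of the quartic are ordinary nodes at these six points of $C_0$.
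\end{lemma}

\begin{proof}
Only the last claim needs proof. Varying $c$ and applying Bertini's theorem shows smoothness off $xy=0$. A singular point with $y=0$ and $x\ne0$ must lie on both conics. But at their common points we have $\partial F/\partial y=xc$, which is nonzero for general $c$. Along $C_0$ we have $dF=G\,dx$, so the singular points there are the roots of $\varphi$. At a simple root, $x$, $zw-y^2$ and $G$ serve as local coordinates, so the point is a node.
\end{proof}

The minimal resolution $Y$ of such a quartic is a K3 surface. Write $C$ for the strict transform of $C_0$, $L_1,\dots,L_6$ for the exceptional curves, and $L_7,L_8$ for the conics in $y=0$. All of them are smooth rational curves. Comparing the two plane sections gives
\begin{equation}
\label{eq-relation}
L_7+L_8=2C+L_1+\dots+L_6
\end{equation}
in $\Pic Y$. Each $L_i$ meets $C$ once. The $L_i$ are mutually disjoint, except that $L_7\cdot L_8=4$. Let $N$ be the lattice with basis $C,L_1,\dots,L_7$. The vector $C+\frac12(L_1+\dots+L_7)$ has square $\frac32$ and is orthogonal to $L_1,\dots,L_7$. So $N$ has signature $(1,7)$ and determinant $-192$.

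\begin{lemma}[Choice of the surface]
\label{lem-choice}
We may choose $a,b,c$ so that $Y$ and the curves $C,L_1,\dots,L_8$ are defined over $\Q$, and $\Pic Y=N$.
\end{lemma}

\begin{proof}
Consider the tuples $(a,b,c,\kappa,t_1,\dots,t_6)$ with $\varphi=\kappa\prod(t-t_i)$. Since $\varphi$ is a surjective linear function of $(a,b,c)$, they form an affine space of dimension $16$ over $\Q$. Let $B$ be the open subset where the conclusions of lemma~\ref{lem-nodes} hold. Blowing up the six nodes gives a smooth projective family over $B$, in which all nine curves are defined.

First we show that the very general fiber has Picard number $8$. Locally on $B(\C)$ there is a period map to the $12$-dimensional period domain of K3 surfaces whose Picard lattices contain $N$. By the local Torelli theorem, the family and its nine curves are locally constant along any fiber of this map. So nearby quartics in a fiber differ by projective transformations that preserve $C_0$ and the plane $y=0$. These transformations form a group of dimension~$4$. Hence the fibers have dimension at most $4$, and the image of the period map has nonempty interior. This proves the claim.

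Next, some fiber over $B(\Q)$ has Picard number $8$. This is a case of the specialization theorem of Terasoma and Andr\'e \cite{Terasoma,Andre}, and we recall the argument. Let $\Pi$ be the image of the arithmetic fundamental group of $B$ acting on $H^2(Y,\Z_\ell(1))$. By Serre's form of Hilbert irreducibility \cite[\S10.6]{Serre}, there is a point of $B(\Q)$ at which $\mathrm{Gal}(\overline\Q/\Q)$ maps onto $\Pi$. A divisor class on that fiber has finite Galois orbit, hence finite monodromy orbit. By the theorem of the fixed part \cite[\S4.1]{Deligne}, its parallel transports have type $(1,1)$ on all fibers. So it lies in $N\otimes\Q$.

For this fiber, $N$ has finite index in $\Pic Y$. The square of the index divides $192$, so the index is a power of~$2$. If it is not $1$, then $\Pic Y$ contains half the sum of a nonempty subset of $\{C,L_1,\dots,L_7\}$. Intersecting with $L_1$ shows that the subset omits $C$, and evenness of $\Pic Y$ shows that it has four members. The half-sum then has square $-2$ and positive degree, so it is effective. This is impossible, because a sum of four disjoint $L_i$ is the only effective divisor in its class.
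\end{proof}

We fix this $Y$ for the rest of the paper.

\section{Its automorphism group}
\label{sec-Aut}

\noindent
For $i=1,\dots,7$, let $s_i$ be the reflection in $r_i=L_{i+1}-L_i$. The reflections $s_1,\dots,s_6$ fix $C$ and generate all permutations of $L_1,\dots,L_7$. The last one fixes $C,L_1,\dots,L_6$ and exchanges $L_7$ with $L_8$. So they all preserve $N$. The $r_i$ are linearly independent, and their nonzero inner products are
\begin{gather*}
r_1^2=\dots=r_6^2=-4,\qquad r_7^2=-12,\\
r_1\cdot r_2=\dots=r_5\cdot r_6=2,\qquad r_6\cdot r_7=6.
\end{gather*}
Therefore the $s_i$ generate the Coxeter group $W$ of \eqref{eq-diagram}, in its faithful reflection representation.

\begin{lemma}
\label{lem-finite-index}
$W$ is a finite index subgroup of the group $W'$ of isometries of $N$ that preserve the ample cone.
\end{lemma}

\begin{proof}
The effective divisor $3C+L_1+\dots+L_7$ has degree $1$ on each of its components. These span $\Pic Y$, so it has positive degree on every other curve too. Hence it is ample. It is fixed by $s_1,\dots,s_6$, and $s_7$ sends it to $3C+L_1+\dots+L_6+L_8$, which is ample for the same reason. The ample cone is a chamber for the reflections in the $(-2)$-classes, so an isometry which sends one ample class to another preserves it. Thus $W\subseteq W'$.

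For a real class $\xi$, write $\xi_i=\xi\cdot L_i$ and $m=2\,\xi\cdot C+\xi_1+\dots+\xi_7$. The orthogonal basis given before lemma~\ref{lem-choice} yields
\[
\xi^2=\tfrac16m^2-\tfrac12(\xi_1^2+\dots+\xi_7^2).
\]
Any ample class can be moved by $W$ into the fundamental chamber, where $\xi\cdot r_i\ge0$ for all $i$. Being still ample, it then lies in the polyhedral cone
\[
\Delta=\{\xi : \xi\cdot C\ge0,\ \ 0\le\xi_1\le\dots\le\xi_7\le\xi_8\}.
\]
By \eqref{eq-relation}, the last inequality says that $3\xi_7\le m$. So on $\Delta$ we have
\[
\xi_1^2+\dots+\xi_7^2\le\xi_7(\xi_1+\dots+\xi_7)\le m^2/3,
\]
that is, $\xi^2\ge0$. Therefore $\Delta$ defines a polytope of finite volume in hyperbolic $7$-space. Its $W$-translates cover the image of the ample cone, which is an open set preserved by the discrete group $W'$. Comparing volumes shows that $[W':W]$ is finite.
\end{proof}

Since $W$ preserves the ample cone, it permutes the classes of smooth rational curves, which we identify with the curves themselves. We call the $W$-images of $L_1$ the \emph{legs}. Each leg meets $C$ transversely in one point. A \emph{tetrad}, \emph{pentad} or \emph{heptad} means a $W$-image of the set $\{L_1,\dots,L_j\}$ with $j=4$, $5$ or $7$. The legs in a heptad are disjoint, and any four or five of them form a tetrad or a pentad.

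A \emph{splitting} means a line subbundle of $T_Y|_C$ complementary to $T_C$. The normal bundle of $C$ has degree $-2$ and its tangent bundle has degree~$2$. So the difference of two splittings is a section of $\mathcal O_C(4)$. In particular, two splittings which agree at five points are equal.

\begin{lemma}[The involution of a pentad]
\label{lem-involution}
For every pentad $P$ there is an involution $\sigma_P$ of $Y$ with the following properties.
\begin{enumerate}
\item It acts on $N$ by $1$ on the span of $C$ and $P$, and by $-1$ on the orthogonal complement. If $P=g\{L_1,\dots,L_5\}$ with $g\in W$, this is the action of $g(s_6s_7)^3g^{-1}$.
\item It fixes $C$ pointwise. The $(-1)$-eigenlines of its derivative form a splitting $\ell_P$, which is tangent to the five legs of $P$.
\item If $P$ lies in a heptad, then $\ell_P$ is tangent to neither of the other two legs of the heptad.
\end{enumerate}
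\end{lemma}

\begin{proof}
We will use only that $C$ and the members of a heptad are smooth rational curves forming a basis of $\Pic Y$, with the given intersection numbers. So we may suppose that $P=\{L_1,\dots,L_5\}$ and that the heptad is $\{L_1,\dots,L_7\}$.

The divisor $D=2C+L_1+\dots+L_5$ has degree $1$ on $C$ and degree $0$ on $L_1,\dots,L_5$. So it is nef, with $D^2=2$. Setting $\alpha_j=L_j-D$, we get an orthogonal decomposition
\begin{equation}
\label{eq-decomposition}
N=\langle C,L_1,\dots,L_5\rangle\oplus\langle\alpha_6,\alpha_7\rangle,
\qquad \alpha_6^2=\alpha_7^2=-4,\quad\alpha_6\cdot\alpha_7=-2.
\end{equation}
All squares in the second summand are multiples of $4$. A class of degree $1$ on $D$ has the form $C+\sum_{i\le5}m_iL_i+\alpha$ with $\alpha$ in the second summand. Its square is
\[
-2+2\sum m_i(1-m_i)+\alpha^2\equiv2\pmod 4.
\]
So no elliptic curve has degree $1$ on $D$, and by Saint-Donat's theorem \cite{SD}, $|D|$ has no base points. It defines a morphism $\pi:Y\to\PP^2$ of degree $2$. The only $(-2)$-classes orthogonal to $D$ are $\pm L_1,\dots,\pm L_5$, so $\pi$ contracts exactly the legs of $P$. Let $\sigma_P$ be its deck transformation, which is biregular because $Y$ is minimal.

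The divisor $D$ is the pullback of a line, and $C$ appears in it twice. So $\pi$ is ramified along $C$, and $\sigma_P$ fixes $C$ pointwise. Also, $\sigma_P$ permutes $L_1,\dots,L_5$ and fixes their intersections with $C$, so it preserves each of them. A nontrivial involution has nontrivial derivative at each fixed point, so the eigenvalues along $C$ are $1$ and $-1$. An invariant curve transverse to $C$ must be tangent to the $(-1)$-eigenline. This proves (2).

If $\alpha$ lies in the second summand of \eqref{eq-decomposition}, then $\pi_*\alpha=0$. So $\alpha+\sigma_P\alpha$ is a combination of $L_1,\dots,L_5$. It is also orthogonal to them, so it vanishes. The roots $r_6=\alpha_7-\alpha_6$ and $r_7=\alpha_6-2\alpha_7$ span this summand rationally, and $(s_6s_7)^3$ acts on it as a rotation through a half turn. This proves (1).

For $j=6,7$ we have $\sigma_PL_j=2D-L_j\ne L_j$ and $D\cdot L_j=2$. So $\pi$ maps $L_j$ birationally onto an irreducible conic, and therefore embeds it. On the other hand, $\pi\circ\sigma_P=\pi$ implies that $d\pi$ annihilates $\ell_P$. This proves (3).
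\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-construction}\eqref{item-Gamma}]
First, $\Aut Y$ acts faithfully on $N$. An automorphism acting trivially preserves an ample class, so it has finite order. It preserves $C$ and $L_1,\dots,L_7$, so it fixes $C$ pointwise. If it is not the identity, then it acts on the normal bundle of $C$ by a scalar other than $1$. The corresponding eigenlines form a splitting tangent to all of $L_1,\dots,L_7$. This splitting must be $\ell_P$ for $P=\{L_1,\dots,L_5\}$, contrary to lemma~\ref{lem-involution}(3).

So we may regard $\Aut Y$ as a subgroup of $W'$. Define $\Gamma$ as the group generated by all the $\sigma_P$. It fixes $C$ pointwise, and it is the normal closure of $(s_6s_7)^3$ in $W$. Imposing the relation $(s_6s_7)^3=1$ erases the label $6$ in \eqref{eq-diagram}, so $W/\Gamma$ is the symmetric group $S_8$. By lemma~\ref{lem-finite-index}, $\Gamma$ has finite index in $W'$, hence in $\Aut Y$.
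\end{proof}

\section{Finite generation}
\label{sec-fg}

\noindent
We begin by choosing $q$. The splittings form an affine space under $H^0(\mathcal O_C(4))$, and $\sigma_P$ acts on this space as the point reflection $\ell\mapsto2\ell_P-\ell$. So every $\gamma\in\Gamma$ acts with linear part $\pm1$. Since $\ell_P$ is the only splitting tangent to the legs of $P$, we also have $\gamma(\ell_P)=\ell_{\gamma P}$.

Now suppose $P$ and $P'$ are distinct pentads in a common heptad. Then $\ell_P\ne\ell_{P'}$ by lemma~\ref{lem-involution}(3). There are finitely many $\Gamma$-orbits of heptads, and $\Gamma$ preserves the differences $\ell_P-\ell_{P'}$ up to sign. So only finitely many sections of $\mathcal O_C(4)$ arise as such differences. We take $q$ to be any point of $C(\Q)$ at which none of them vanishes.

The lines in $T_qY$ other than $T_qC$ form an affine line over $\Q$, on which we fix a coordinate. Define the \emph{height} $h(P)$ of a pentad as the coordinate of $\ell_P(q)$. It is a rational number. Indeed, the Galois group acts trivially on $N$, so it preserves every leg, hence every $\ell_P$. The involution $\sigma_P$ acts on the affine line by $t\mapsto2h(P)-t$, and $h$ is $\Gamma$-equivariant. By the choice of $q$, there are constants $\varepsilon,\delta>0$ such that
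\begin{equation}
\label{eq-gaps}
\varepsilon\le|h(P)-h(P')|\le\delta
\end{equation}
whenever $P$ and $P'$ are distinct pentads in a common heptad.

The group $K$ is the kernel of this action. The translations in $\Gamma/K$ form a nontrivial subgroup of $\Q$. This subgroup is finitely generated, because $W$ is, so it is cyclic. Hence $\Gamma/K$ is an infinite dihedral group, acting properly on the real line. This is the only place where we need $Y$ and $q$ to be defined over $\Q$.

Let $\G$ be the bipartite graph whose vertices are the tetrads and pentads, with each pentad joined to the five tetrads in it. The group $W$ is transitive on the edges. Also, $s_4$ preserves $\{L_1,\dots,L_5\}$ and the other $s_i$ preserve $\{L_1,\dots,L_4\}$. So $W$ is generated by the stabilizers of the two ends of an edge, and $\G$ is connected. The next lemma lets a path in $\G$ avoid any given pentad, by passing either above it or below it.

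\begin{lemma}[Detours]
\label{lem-detour}
Let $A$ and $A'$ be distinct tetrads in a pentad $P$. They are joined by a path in $\G$ all of whose pentads have height in $[h(P)+\varepsilon,h(P)+\delta]$. They are also joined by a path all of whose pentads have height in $[h(P)-\delta,h(P)-\varepsilon]$.
\end{lemma}

\begin{proof}
Choose the numbering so that $P=\{L_1,\dots,L_5\}$; as in the proof of lemma~\ref{lem-involution}, this amounts to replacing the basis of $N$ and the generators of $W$ by their images under an element of $W$. The second summand of \eqref{eq-decomposition} has six vectors of square $-4$. They form a regular hexagon, whose symmetry group is $\langle s_6,s_7\rangle$. Adding $D$ to them gives six legs $M_i$, indexed cyclically by $i\in\Z/6$. The legs $L_6$ and $L_7$ are consecutive among these. Therefore $P\cup\{M_i,M_{i+1}\}$ is a heptad for every $i$. The involution $\sigma_P$ preserves each leg of $P$ and sends $M_i$ to $M_{i+3}$.

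Write $T$ for the set $A\cap A'$ of three legs, and $A_i$ for the tetrad $T\cup\{M_i\}$. Define
\begin{align*}
u_i&=h(A\cup A_i)-h(P),\\
u_i'&=h(A'\cup A_i)-h(P),\\
e_i&=h(A_i\cup A_{i+1})-h(P).
\end{align*}
Each of these three pentads lies in a heptad with $P$. So by \eqref{eq-gaps}, all these numbers have absolute value in $[\varepsilon,\delta]$. Since $\sigma_P$ reflects heights about $h(P)$, replacing $i$ by $i+3$ negates all of them.

Suppose $u_i$ and $u_i'$ have the same sign for some $i$. After replacing $i$ by $i+3$ if necessary, both are positive. Then the path through the tetrads $A,A_i,A'$ has the first required property.

Otherwise, $u_i$ and $u'_i$ have opposite signs for every $i$. Since $u_3=-u_0$, there is an $i$ for which $u_i$ and $u_{i+1}$ have opposite signs. After replacing $i$ by $i+3$ if necessary, we also have $e_i>0$. Write $\{i,i+1\}=\{j,k\}$ with $u_j>0>u_k$. Then $u_k'>0$, and the path through $A,A_j,A_k,A'$ has the first required property.

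In either case, the image of the path under $\sigma_P$ has the second.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-construction}\eqref{item-fg}]
Let $\G_0$ be the subgraph of $\G$ spanned by all the tetrads, together with the pentads satisfying $|h|\le\delta$. It is preserved by $K$, and we claim that it is connected. Take any path in $\G$ between two tetrads. If it passes through a pentad $P$ with $h(P)>\delta$, replace that step by the lower detour from lemma~\ref{lem-detour}. The new pentads have positive heights, at most $h(P)-\varepsilon$. If $h(P)<-\delta$, use the upper detour instead. Each replacement trades one pentad for finitely many whose values of $|h|$ are smaller by at least $\varepsilon$. So the process ends with a path in $\G_0$, proving the claim.

There are finitely many $\Gamma$-orbits of pentads, and $\Gamma/K$ acts properly on the real line. So $K$ has finitely many orbits on the pentads in $\G_0$. Each pentad lies on five edges, and $\G_0$ is connected, so $K$ has finitely many orbits on all edges and vertices of $\G_0$.

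The stabilizer of a pentad $P$ fixes the class $2C+\sum_{L\in P}L$, of square $2$, so it is finite. The stabilizer of a tetrad $A$ fixes the nonzero class $2C+\sum_{L\in A}L$, of square $0$. The stabilizer of a null vector in the isometry group of $N$ is virtually $\Z^6$, so all its subgroups are finitely generated. Thus $K$ acts on a connected graph with finite quotient and finitely generated vertex stabilizers. It follows that $K$ is finitely generated.
\end{proof}

\section{Failure of finite presentation}
\label{sec-not-fp}

\noindent
What remains depends on the Euler characteristic of $W$.

\begin{lemma}
\label{lem-complex}
$W$ acts on a contractible $2$-complex $Z$, with finite stabilizers and with quotient a triangle. The orbifold Euler characteristic of the quotient is $1/5040$.
\end{lemma}

\begin{proof}
For $I\subseteq\{5,6,7\}$, write $W_I$ for the subgroup generated by the $s_i$ with $i\notin I$. With $D_{12}$ denoting the dihedral group of order $12$, we have
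\begin{gather*}
W_5=S_5\times D_{12},\qquad W_6=S_6\times S_2,\qquad W_7=S_7,\\
W_{56}\cong W_{57}\cong S_5\times S_2,\qquad W_{67}=S_6,\qquad W_{567}=S_5.
\end{gather*}
Let $Z$ be the complex whose vertices, edges and triangles are the cosets of the $W_I$ with $|I|=1$, $2$ and $3$. Each defining relation of $W$ involves only generators of one of $W_5$, $W_6$, $W_7$. So $W$ is the direct limit of this triangle of groups, and $Z$ is simply connected \cite[Ch.~II.12]{BH}.

The link of the vertex $W_5$ is a $12$-cycle. The link of $W_6$ is the complete bipartite graph $K_{6,2}$, of girth $4$. The link of $W_7$ is the barycentric subdivision of the complete graph on $7$ vertices, of girth $6$. Make each triangle Euclidean, with angles $\pi/6$, $\pi/2$ and $\pi/3$ at these three vertices. Then every cycle in every link has length at least $2\pi$. So $Z$ is CAT(0), hence contractible \cite[Ch.~II.5]{BH}. The Euler characteristic is
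\[
\Bigl(\frac1{1440}+\frac1{1440}+\frac1{5040}\Bigr)
-\Bigl(\frac1{240}+\frac1{240}+\frac1{720}\Bigr)+\frac1{120}=\frac1{5040}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-construction}\eqref{item-not-fp}]
We use Milnor's argument on infinite cyclic covers \cite{Milnor}. By Selberg's lemma, $\Gamma$ has a torsion-free subgroup $\Gamma_0$ of finite index, and we may suppose that it acts on the affine line by translations. Put $K_0=K\cap\Gamma_0$. Then $K_0$ has finite index in $K$, and $\Gamma_0/K_0\cong\Z$.

The group $\Gamma_0$ acts freely on $Z$. The quotient is a finite aspherical $2$-complex, of Euler characteristic $\chi=[W:\Gamma_0]/5040>0$, and $Z/K_0$ is an infinite cyclic cover of it. The rational cellular chains of this cover are finitely generated free modules over $\Q[t,t^{-1}]$. Writing $\beta_i$ for the rank of $H_i(K_0,\Q)$ over this ring, we get $\beta_0-\beta_1+\beta_2=\chi$. Now $\beta_0=0$ because $H_0(K_0,\Q)=\Q$. So $\beta_2>0$, and $H_2(K_0,\Q)$ has infinite dimension over $\Q$. A finitely presented group has finite-dimensional second homology. So $K_0$ is not finitely presented, and neither is $K$.
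\end{proof}

\begin{proof}[Proof of theorems~\ref{thm-construction}\eqref{item-blowup} and~\ref{thm-main}]
The surface $X$ is defined over $\Q$ and has Picard number $10$. Since $Y$ is its unique minimal model, every automorphism of $X$ descends to $Y$. It must fix $q$, the only point over which $X\to Y$ is not an isomorphism. So it acts on the blow-up of $Y$ at $q$, where it must fix $v$. Conversely, any automorphism of $Y$ fixing $q$ and $v$ lifts to $X$. Therefore $\Aut X$ is the stabilizer of $(q,v)$ in $\Aut Y$. It is discrete because $Y$, and hence $X$, has no nonzero vector fields.

By part \eqref{item-Gamma}, the stabilizer of $v$ in $\Gamma$ has finite index in $\Aut X$. A point of the affine line has stabilizer of order at most $2$ in the dihedral group $\Gamma/K$. So $K$ has finite index in $\Aut X$. By parts \eqref{item-fg} and \eqref{item-not-fp}, $\Aut X$ is finitely generated and not finitely presented.
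\end{proof}

\end{document}
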